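\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Degree-maximal set families are almost threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klivans and Reiner showed that the implications
$$
\textrm{Threshold}\Rightarrow\textrm{Uniquely Realizable}\Rightarrow
\textrm{Degree-Maximal}\Rightarrow\textrm{Shifted}
$$
for $k$-families on $n$ vertices cannot be reversed when $k\ge3$. We sharpen this in three ways.
\begin{enumerate}
\item[$\bullet$] The first two implications have an approximate converse. A degree-maximal family becomes threshold after changing at most $n^k(\log n)^{-2+o(1)}$ sets, and the exponent $2$ is optimal, even for uniquely realizable families. The third implication has no such converse.
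\item[$\bullet$] We count degree-maximal families, asymptotically in the logarithm. Almost no shifted family is degree-maximal, and almost no degree-maximal family is uniquely realizable.
\item[$\bullet$] We find all pairs $(k,n)$ for which either of the last two implications is strict.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graph whose degree sequence is maximal under majorization is cut out by a linear inequality on vertex weights. For $k$-uniform hypergraphs with $k\ge3$, this equivalence breaks into the strict hierarchy of Klivans and Reiner \cite[Theorem 3.1]{KR}. Their examples leave open how badly the converses fail. We address this in three parts.

The first and main part (Section~\ref{distance-section}) concerns the least number $\delta(K)$ of sets that must be added to or removed from a $k$-family $K$ to make it threshold. Theorem~\ref{main} shows that, for fixed $k\ge3$ and families on $n$ vertices,
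$$
\max_{K\text{ uniquely realizable}}\delta(K)
\quad\text{and}\quad
\max_{K\text{ degree-maximal}}\delta(K)
\quad\text{are both}\quad
\frac{n^k}{(\log n)^{2+o(1)}},
$$
whereas the maximum over shifted families has order $n^k$. Thus the equivalence of the first three concepts for graphs survives for every $k$, up to a vanishing proportion of the sets.

The second part (Section~\ref{count-section}) compares the sizes of the classes. If $W$ is the largest coefficient of the Gaussian binomial $\binom nk_q$, then there are $2^{W+O(n\log n)}$ degree-maximal families (Theorem~\ref{count}).

The third part (Section~\ref{range-section}) shows that each of the last two implications is strict exactly when $\frac1k+\frac1{n-k}\le\frac12$. The first implication is still reversible when equality holds (Theorem~\ref{range}).

\section{Definitions and preliminaries}

\subsection{The four concepts}

A \emph{$k$-family} on $[n]$ is a subset $K\subseteq\binom{[n]}k$. Write $\chi_S=\sum_{i\in S}e_i$, and let $d(K)=\sum_{S\in K}\chi_S$ be the degree sequence. For $w\in\R^n$ put $w(a)=w\cdot a$ and $w(S)=w(\chi_S)$. A vector \emph{majorizes} another with the same sum if each of its initial partial sums is at least as large.

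\begin{definition}
The family $K$ is
\begin{enumerate}
\item[$\bullet$] \emph{threshold} if $K=\{S:w(S)>0\}$ for some $w\in\R^n$;
\item[$\bullet$] \emph{uniquely realizable} if no other $k$-family has degree sequence $d(K)$;
\item[$\bullet$] \emph{degree-maximal} if no $d(K')$ strictly majorizes $d(K)$;
\item[$\bullet$] \emph{shifted} if it is an order ideal for the componentwise order on $k$-sets written increasingly.
\end{enumerate}
The \emph{distance} between $K$ and $K'$ is $|K\triangle K'|$, and $\delta(K)$ is the distance from $K$ to the nearest threshold family.
\end{definition}

A \emph{swing} replaces an element $j$ of a set by some $i<j$ outside the set. Shifted means closed under swings, so degree-maximal families are shifted. The condition $CC_t$ says that there are no $A_1,\dots,A_t\in K$ and $B_1,\dots,B_t\notin K$, repetitions allowed, with $\sum\chi_{A_i}=\sum\chi_{B_i}$.

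\begin{theorem}[{\cite[Theorem 3.1]{KR}}]\label{KR}
A family is threshold if and only if it satisfies $CC_t$ for all $t$. Threshold families are uniquely realizable, and uniquely realizable families are isomorphic to degree-maximal ones.
\end{theorem}

The hierarchy in \cite{KR} also contains \emph{positive threshold} families. As defined there, these are the same as threshold families, since one may add a large constant to every weight and adjust the threshold. We therefore omit them.

\subsection{Boxes}

In Sections~\ref{distance-section} and \ref{count-section}, $k\ge3$ is fixed and implied constants may depend on it. Cut $[N]$ into $r\le N$ intervals whose sizes differ by at most one. A \emph{box} in $\binom{[N]}j$ consists of all sets with one element in each of $j$ specified distinct intervals. A family \emph{splits} a box if it contains some but not all of its members.

\begin{lemma}\label{boxes}
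Let $1\le j\le k$, and let $I$ be an order ideal or filter of $\binom{[N]}j$. All but $O(N^j/r)$ of the $j$-sets lie in a box not split by $I$.
\end{lemma}

\begin{proof}
Only $O(N^j/r)$ sets meet some interval twice. Index the boxes by increasing vectors in $[r]^j$. If two indices differ by a nonzero multiple of $(1,\dots,1)$, then one box lies entirely below the other, so at most one is split. Hence at most $jr^{j-1}$ boxes are split, each of size $O((N/r)^j)$.
\end{proof}

\section{How far from threshold?}\label{distance-section}

\begin{theorem}\label{main}
Fix $k\ge3$ and $\eps>0$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] Every degree-maximal or uniquely realizable $k$-family $K$ on $[n]$ has
$$
\delta(K)=O\!\left(\frac{n^k(\log\log n)^4}{(\log n)^2}\right).
$$
\item[(ii)] Some uniquely realizable $k$-family on $[n]$, and hence some degree-maximal one, has $\delta(K)\ge n^k/(\log n)^{2+\eps}$.
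\item[(iii)] Some shifted $k$-family on $[n]$ has distance $\Omega(n^k)$ from every family isomorphic to a degree-maximal one.
\end{enumerate}
\end{theorem}

\begin{remark}
Objects that are determined by their degrees but are not threshold occur in \cite[Theorem 5.3.1]{TZ}, and in tomography as non-additive sets of uniqueness \cite{FLRS,Kem}. We know of no earlier bound $\delta(K)=o(n^k)$ in (i), and of no earlier result like (ii).

Several ideas below are borrowed. Bounding the length of a violated cancellation condition by determinants is standard; see \cite{GS}. Applied to about $\log n$ intervals, that method gives only $O(n^k/\log n)$ in (i). The decomposition by scales in Step 5 is in the spirit of Frank and Tardos \cite{FT}. For (ii) we run many copies of one computation on encoded data, as in fault-tolerant computing \cite{Sp}, with Gale's vectors \cite{Gale} as the code.
\end{remark}

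\subsection{Short certificates}

Let $L^+$ be an order ideal and $L^-$ an order filter of $\binom{[m]}k$, disjoint from each other. Put $a_S=\sigma\chi_S$ for $S\in L^\sigma$, where $\sigma=\pm$, and put $\alpha_i=e_i-e_{i+1}$ for $i<m$. A \emph{certificate} is a nonempty multiset of vectors $a_S$ and $\alpha_i$ with sum zero.

\begin{proposition}\label{dichotomy}
For every integer $2\le r\le m$, at least one of the following holds.
\begin{enumerate}
\item[(a)] Some $w\in\R^m$ has $w(a_S)>0$ for all but $O(m^k/r^2)$ sets $S\in L^+\cup L^-$.
\item[(b)] There is a certificate of size $\exp(O(r\log^2m))$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) fails, duality will give a well-spread real dependence. We then write it as a nonnegative combination of short integer combinations that cancel outside $O(r\log m)$ coordinates, and apply Cramer's rule in those coordinates alone.

\medskip\noindent{\bf Step 1. A spread dependence.}
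Cut $[m]$ into $r$ intervals as above. Let $R_0$ be the set of their endpoints, and put $p=r/m$. Call the $\alpha_i$, and the $a_S$ with $|S\setminus R_0|\le2$, \emph{free}. Take nonnegative variables $x_S$ for $S\in L^+\cup L^-$, and further nonnegative variables $\xi_a$ for free $a$. Write $x^\sigma(J)=\sum_{J\subseteq S\in L^\sigma}x_S$, and consider the system
\begin{gather}
\sum_S x_Sa_S+\sum_a\xi_aa=0,\label{dep}\\
x^\sigma(J\cup\{v\})\le p^{|J|}x^\sigma(v)\qquad(\sigma=\pm,\ v\notin J,\ 1\le|J|<k).\label{spread}
\end{gather}

Suppose it has no nonzero solution. Linear programming duality gives $w\in\R^m$ and $\eta^\sigma_{v,J}\ge0$ such that $w(a)>0$ for all free $a$ and, for $S\in L^\sigma$,
$$
w(a_S)+\sum_{v\in S}\Big(\sum_{\emptyset\ne J\subseteq S\setminus\{v\}}\eta^\sigma_{v,J}-Y^\sigma_v\Big)>0,
\qquad\text{where } Y^\sigma_v=\sum_Jp^{|J|}\eta^\sigma_{v,J}.
$$
In particular $w$ is decreasing. Call $S$ \emph{bad} if $w(a_S)\le0$. A bad $S\in L^\sigma$ contains some $J\cup\{v\}$ with $\eta^\sigma_{v,J}>2^{-k}Y^\sigma_v$. For given $\sigma,v,j$, at most $2^k(m/r)^j$ sets $J$ of size $j$ satisfy this inequality. Those with $j\ge2$ account for $O(m^k/r^2)$ bad sets. Those with $j=1$ give $O(m^2/r)$ pairs, so it remains to show that any pair $\{v,v'\}$ lies in $O(m^{k-2}/r)$ bad sets.

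Let $S=\{v,v'\}\cup A\in L^\sigma$. Apply Lemma~\ref{boxes} to the ideal or filter generated by the link of $\{v,v'\}$ in $L^\sigma$. With $O(m^{k-2}/r)$ exceptions, $A$ lies in a box that avoids the intervals of $v,v'$ and is contained in this link. Let $A'$ be the largest member of the box if $\sigma=+$, and the smallest if $\sigma=-$. For $S'=\{v,v'\}\cup A'$ the vector $a_{S'}$ is free, so $w(a_S)\ge w(a_{S'})>0$. Thus (a) holds.

From now on, fix a nonzero solution of \eqref{dep} and \eqref{spread}. We shall prove (b).

\medskip\noindent{\bf Step 2. A small set of coordinates.}
There is a set $R\supseteq R_0$ of size $O(r\log m)$ with the following property:
\begin{equation}\label{hub}
\begin{gathered}
\text{if }x^\sigma(v)>0,\text{ then some }S\in L^\sigma\text{ containing }v\text{ has}\\
S\setminus\{v\}\subseteq R\quad\text{and}\quad x_S\ge m^{-k}x^\sigma(v).
\end{gathered}
\end{equation}
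To see this, fix $v,\sigma$ and consider the probability measure $\mu(A)=x_{A\cup\{v\}}/x^\sigma(v)$ on the link of $v$ in $L^\sigma$. Let $R'$ contain each vertex independently with probability $p$. Let $Z$ be the sum of $p^{1-k}\mu(A)$ over those $A\subseteq R'$ with $\mu(A)\ge m^{-k}$. Then $\mathbb EZ\ge1-1/m\ge1/2$, while \eqref{spread} gives
$$
\mathbb EZ^2\le\sum_{A,A'}\mu(A)\mu(A')p^{-|A\cap A'|}
\le\sum_A\mu(A)\sum_{J\subseteq A}p^{-|J|}\mu\{A':A'\supseteq J\}\le2^{k-1}.
$$
So $Z>0$ with probability at least $2^{-k-1}$. A union of $O(\log m)$ independent copies of $R'$ therefore works for all $v,\sigma$ with probability at least $3/4$. By Markov's inequality it has size $O(r\log m)$ with probability at least $1/2$. Adjoin $R_0$ to an outcome with both properties.

\medskip\noindent{\bf Step 3. Wires and pieces.}
Restrict \eqref{dep} to the coordinates outside $R$, denoting restriction by a bar:
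\begin{equation}\label{restricted}
\sum_{v\notin R,\ \sigma}x^\sigma(v)\,(\sigma e_v)+\sum_a\xi_a\bar a=0.
\end{equation}
Each vector $\sigma e_v$ or $\bar a$ here can be written as $\ell+\ell'$, where $\ell,\ell'\in\{0\}\cup\{\pm e_v:v\notin R\}$. On this set of nodes, draw arcs $-\ell\to\ell'$ and $-\ell'\to\ell$ for each term, each carrying half the term's coefficient. By \eqref{restricted} this is a circulation. Decompose it into $m^{O(1)}$ simple directed cycles $\pi$, loops allowed, with weights $z_\pi>0$. Call these cycles \emph{wires}. The vector of an arc is its head minus its tail, so the vectors along a wire sum to zero.

An occurrence in a wire of an arc from the first sum in \eqref{restricted} is an \emph{end}, of \emph{type} $(v,\sigma)$. Such arcs meet the node $0$, so a wire has at most two ends. For an end $e$ of $\pi$ of type $(v,\sigma)$, put $\lambda_e=z_\pi$ and $\nu_e=\lambda_e/x^\sigma(v)$. The $\nu_e$ of each occurring type sum to $1$, so $\sum_e\nu_e\le2m$.

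A \emph{piece} $f$ consists of a set $S=S(f)\in L^\sigma$ with $x_S>0$, together with one end of type $(v,\sigma)$ for each $v\in S\setminus R$. Give it weight $z_f=x_S\prod_{e\in f}\nu_e$.

For a vector $y$ indexed by pieces and wires, the \emph{load} at an end $e$ is $\sum_{f\ni e}y_f$. Call $y$ \emph{balanced} if every end of every wire $\pi$ has load $y_\pi$. Let $F_\pi$ be the multiset of free vectors used by $\pi$, and define
$$
\Phi(y)=\sum_fy_fa_{S(f)}+\sum_\pi y_\pi\sum_{a\in F_\pi}a\ \in\R^m.
$$
If $y$ is balanced, then $\Phi(y)$ is supported on $R$. The vector $z$ is balanced, and $\Phi(z)=0$ by \eqref{dep}. A nonzero balanced nonnegative integer vector in the kernel of $\Phi$ yields a certificate.

Rescale so that the largest entry of $z$ is $1$. Fix an integer $P=m^{O(1)}$ exceeding $100$, $m^k$, and the total number of pieces and wires. We need two facts.
\begin{enumerate}
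\item[(A)] Each end $e$ is the only end of some piece $f_e$ with $z_{f_e}\ge\lambda_e/P$.
\item[(B)] For distinct ends $e,e'$, one has $\sum_{f\ni e,e'}z_f\le p\,\nu_{e'}\lambda_e$.
\end{enumerate}
The first follows from \eqref{hub}. The sum in the second is either zero or $x^\sigma(\{v,v'\})\nu_e\nu_{e'}$, where $(v,\sigma)$ and $(v',\sigma)$ are the types and $v\ne v'$, so \eqref{spread} applies.

\medskip\noindent{\bf Step 4. Rounding at one scale.}
Call an integer $j$ \emph{crowded} if the ends with $P^{-j}\le\lambda_e<P^{7-j}$ have total $\nu$-weight greater than $1/(4p)$. Each end is counted for seven values of $j$. Hence at most $7\cdot2m\cdot4p=56r$ integers are crowded.

We claim that if $j$ is not crowded and $u=P^{-j}$, then there is a balanced $y\ge0$, with entries in $u\mathbb Z$, such that entrywise
\begin{equation}\label{round}
z-P^5u\le y\le\max(z-u,0).
\end{equation}
Call a wire and its ends \emph{low} if $z_\pi<P^2u$, \emph{high} if $z_\pi\ge P^7u$, and \emph{middle} otherwise. A piece containing a middle end $e$ is \emph{private} to $e$ if all its other ends are high. The pieces having an end $e'$ with $\lambda_{e'}<u$ weigh at most $Pu$ in total. So by (B), the non-private pieces at $e$ have total $z$-weight at most $Pu+\lambda_e/4\le\lambda_e/3$.

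Put $\rho(t)=\max(u\lfloor t/u\rfloor-u,0)$. Define $y$ on pieces in three rounds.

First, put $y_f=0$ if $f$ has a low end, and $y_f=\rho(z_f)$ otherwise. Each piece loses at most $P^2u$, so the load at each end $e$ lies in $[\lambda_e-P^3u,\lambda_e]$. Low ends have load zero. The private pieces give a middle end load at least $2\lambda_e/3-2Pu\ge\lambda_e/3$.

Second, at each middle wire with two unequal loads, lower the private pieces at the heavier end, in steps of $u$, until the loads agree. This is possible because lowering them all to zero would leave load at most $\lambda_e/3$. No other low or middle load changes. The total decrease in this round is at most $P^4u$.

Third, at each high wire with two unequal loads, equalize them by lowering $f_e$ at the heavier end $e$. The loads differ by at most $2P^4u$, while $y_{f_e}\ge P^6u-2u$ by (A). No other load changes.

Finally, let $y_\pi$ be the common load at the ends of $\pi$, or $\rho(z_\pi)$ if $\pi$ has no ends. The lower bound in \eqref{round} follows from the estimates above. The upper bound is clear for pieces. It holds for wires because a positive load includes a piece with $y_f\le z_f-u$.

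\medskip\noindent{\bf Step 5. Assembling the scales.}
Put $j_0=0$ and $y^{(0)}=0$. For $i\ge1$, let $j_i=j_{i-1}+5+s_i$ be the least uncrowded integer that is at least $j_{i-1}+5$, and let $y^{(i)}$ be the vector from Step 4. Then $\sum_is_i\le56r$. By \eqref{round}, which also holds for $i=0$,
$$
g_i=P^{j_i}\big(y^{(i)}-y^{(i-1)}\big)
$$
is a balanced nonnegative integer vector with entries at most $P^{10+s_i}$, and $z=\sum_iP^{-j_i}g_i$. Only finitely many distinct vectors $g_i$ occur. Since $z\neq0$ and $\Phi(z)=0$, the vectors $\Phi(g_i)\in\mathbb Z^R$ with $g_i\ne0$ have a nontrivial nonnegative dependence.

Choose one with minimal support $I$. It is a circuit, so $|I|\le|R|+1$. By Cramer's rule and Hadamard's inequality, its coefficients $c_i$ can be taken to be positive integers bounded by
$$
\prod_{i\in I}\max(1,\|\Phi(g_i)\|)\le m^{O(|R|+\sum s_i)}=\exp(O(r\log^2m)).
$$
The vector $\sum_{i\in I}c_ig_i$ gives the certificate in (b).
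\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Theorem~\ref{KR} we may assume that $K$ is degree-maximal, and hence shifted. Cut $[n]$ into $m=\lceil\log^2n\rceil$ intervals. Let $L^+\subseteq\binom{[m]}k$ index the boxes contained in $K$, and $L^-$ those disjoint from $K$. These are an ideal and a filter. Apply Proposition~\ref{dichotomy} with $r=\lfloor c\log n/(\log\log n)^2\rfloor$, where $c>0$ is small enough that the bound in (b) is at most $\sqrt n$.

Suppose (b) holds. Summing coordinates, and using the linear independence of the $\alpha_i$, we can write the certificate as
$$
\sum_{j=1}^t\chi_{B_j}-\sum_{j=1}^t\chi_{A_j}=\sum_ic_i\alpha_i,
\qquad A_j\in L^+,\quad B_j\in L^-,\quad c_i\ge0,\quad 1\le t\le\sqrt n.
$$
Every interval has at least $2t$ elements. For each $j$, remove from $K$ the member of box $A_j$ using the $j$th largest element of each of its intervals, and add the member of box $B_j$ using the $j$th smallest. Call the result $K'$.

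The vector $d(K')-d(K)$ is nonzero, and within each interval its positive entries precede its negative entries. Its partial sums at the ends of the intervals are $c_1,\dots,c_{m-1},0$. Hence all its partial sums are nonnegative, contradicting degree-maximality.

So (a) holds. Give each vertex in the $i$th interval weight $w_i$. By Lemma~\ref{boxes}, the resulting threshold family has distance $O(n^k/m+n^k/r^2)$ from $K$.
\end{proof}

\subsection{A robustly inconsistent system}

For the lower bound we need a small system of strict inequalities in which many must fail, although every proof of inconsistency has huge coefficients.

\begin{lemma}\label{system}
Fix an integer $b\ge2$. For each $h\ge0$ there is a list of $O_b((4b)^h)$ nonzero integer linear forms, each with coefficients of total absolute value $O_b(1)$, such that:
\begin{enumerate}
\item[(i)] at every real point, at least $b^h$ forms in the list are nonpositive;
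\item[(ii)] every nontrivial relation $\sum c_ff=0$ with integers $c_f\ge0$ has $\sum c_f\ge2^{b^h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in\R^b$ put $\phi_s(t)=\sum_{i=2}^b(s_i-s_1)t^{i-2}$ and
$$
g_j(s)=s_1+C(-1)^j\phi_s(j)\qquad(1\le j\le4b).
$$
Then $g_j(\one)=1$. We claim that for a large integer $C=C(b)$, if some $s_i\le0$ then $g_j(s)\le0$ for at least $b$ indices $j$. Indeed, $s_1\le\Delta:=\max_i|s_i-s_1|$, which settles the case $\Delta=0$. If $\Delta>0$, then $\phi_s$ has no root in at least $b$ of the intervals $[2i-1,2i]$, $1\le i\le2b$. So the $b$th smallest of the numbers $(-1)^j\phi_s(j)$ is negative. By compactness it is at most $-c\Delta$ for some $c=c(b)>0$, and $C\ge1/c$ suffices.

Put $Q_h=2^{b^h}$. Define lists $G_h(x,y)$ of forms in $x,y$ and auxiliary variables as follows. The list $G_0(x,y)$ consists of $y-2x$. For $h\ge1$, set $z_0=x$ and $z_b=y$, and introduce variables $z_1,\dots,z_{b-1}$ and $x_j,y_j$ for $j\le4b$. For each $j$, include $G_{h-1}(x_j,y_j)$, with its own auxiliary variables, and $b^h$ copies of each of
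\begin{equation}\label{connect}
x_j-g_j(z_0,\dots,z_{b-1}),\qquad g_j(z_1,\dots,z_b)-y_j.
\end{equation}
We prove two properties by induction. Both are clear for $h=0$. Write $Q=Q_{h-1}$, so that $Q_h=Q^b$.

\emph{If $y=Q_hx$, the auxiliary variables can be chosen to make all forms zero; if $y>Q_hx$, they can be chosen to make all forms positive.} Choose the $z_i$ so that the differences $z_i-Qz_{i-1}$ have a common value $\theta$, which is zero or positive respectively. Give the two forms \eqref{connect} the values $\theta/(4Q)$ and $\theta/4$. Then $y_j-Qx_j=\theta/2$, and induction applies.

\emph{If $y\le Q_hx$, then at least $b^h$ forms are nonpositive.} Some $s_i=z_i-Qz_{i-1}$ is nonpositive. If a form \eqref{connect} is nonpositive, its copies suffice. Otherwise $y_j-Qx_j<g_j(s)\le0$ for at least $b$ indices $j$, and induction applies.

The required list is $G_h(x,y)$ together with $b^h$ copies each of $x$ and $-y$. Its length is as claimed, since $|G_h|=4b|G_{h-1}|+8b^{h+1}$. If $x>0$ and $-y>0$, then $y\le Q_hx$, so (i) follows from the second property.

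For (ii), let $\beta$ and $\gamma$ be the total coefficients of the copies of $x$ and $-y$. Evaluating at a zero of $G_h$ with $x=1$ and $y=Q_h$ gives $\beta=Q_h\gamma$. If $\gamma=0$, then evaluating at a point where $G_h$ is positive shows that the relation is trivial. Otherwise $\beta\ge Q_h$.
\end{proof}

\subsection{Families far from threshold}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Fix $b$ with $6/\log_2b<\eps$. Take the list from Lemma~\ref{system} for the least $h$ with $b^h\ge k\log_2n$.

\medskip\noindent{\bf Forms as cycles.}
For each variable $x$ take eight \emph{labels} $x_q^+,x_q^-$, $1\le q\le4$. For each entry $f=\sum f_xx$ of the list take a cycle on new nodes, whose edges are labelled in four consecutive rounds of equal length. Round $q$ lists, for each $x$, the pair $x_q^+,x_q^-$ repeated $f_x$ times if $f_x>0$, and the pair $x_q^-,x_q^+$ repeated $-f_x$ times if $f_x<0$.

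The $i$th edge, with label $\ell_i$, gives a \emph{triple} $\tau_i=\{v_{i-1},v_i,\ell_i\}$. Call it positive for odd $i$ and negative for even $i$. For any weighting $w$ of the nodes and labels,
\begin{equation}\label{cycle}
\sum_i(-1)^{i+1}w(\tau_i)=f(\hat w),\qquad\text{where }\hat w_x=\sum_q\big(w(x_q^+)-w(x_q^-)\big).
\end{equation}

\medskip\noindent{\bf No accidental ties.}
Adjoin a symbol $*$. Let $\mathcal W$ be the space of weightings with $w(\tau)+(k-3)w(*)=0$ for every triple $\tau$. We claim that a $k$-multiset of symbols on which all of $\mathcal W$ vanishes consists of a triple and $k-3$ copies of $*$.

First use weightings that are constant on each of the four kinds of symbol: even nodes, odd nodes, labels, and $*$. They show that the multiset consists of an even node $v$, an odd node $v'$, a label $\ell$, and $k-3$ copies of $*$. The weighting that alternates between $1$ and $-1$ on the nodes of one cycle and vanishes elsewhere shows that $v,v'$ lie on the same cycle.

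Let $\ell'_1,\dots,\ell'_a$ be the labels on a shortest arc between them, so $a$ is odd. By \eqref{cycle}, any weighting of the labels with $\hat w=0$ extends to a member of $\mathcal W$ with $w(*)=0$. It must therefore annihilate the formal sum
$$
\ell-(\ell'_1-\ell'_2+\dots+\ell'_a).
$$
Thus this sum is a linear combination of the sums $\sum_q(x_q^+-x_q^-)$. The arc meets at most three rounds, so each variable has a label that does not appear. Hence the formal sum is zero. On a given cycle, each label occurs in positions of only one parity, so nothing cancels within the parentheses. Therefore $a=1$ and $\ell=\ell'_1$, proving the claim.

\medskip\noindent{\bf The family.}
Choose a generic $w\in\mathcal W$, which vanishes on no other $k$-multiset. There are $N=O_b((4b)^h)$ nodes and labels. Replace each by a class of $M=\lfloor n/(2N)\rfloor$ vertices, and replace $*$ by the set $U$ of remaining vertices. Each vertex inherits the weight of its symbol. A $k$-set lies \emph{over} $\tau$ if it has one vertex in each class of $\tau$ and $k-3$ vertices in $U$. Let
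$$
K=\{S:w(S)>0\}\cup\{S:S\text{ lies over a positive triple}\}.
$$

Suppose $d(K')=d(K)$. Then $\sum_{S\in K\setminus K'}w(S)=\sum_{S\in K'\setminus K}w(S)$, with nonnegative terms on the left and nonpositive terms on the right. So every set in $K\triangle K'$ lies over a triple. Let $c_\tau$ count those over $\tau$. Summing degrees over the class of a node shows that $c_\tau$ has a constant value $c_f$ along the cycle of $f$. Summing over the class of $x_1^+$ gives $\sum_fc_ff_x=0$ for every $x$. Since $\sum c_f\le\binom nk<2^{b^h}$, Lemma~\ref{system}(ii) forces $K'=K$. Thus $K$ is uniquely realizable.

Now let $T=\{S:w'(S)>0\}$ be any threshold family. Choose independently and uniformly one vertex from each node or label class, and a $(k-3)$-subset of $U$. This selects one set over each triple. If $K$ and $T$ agree on all selected sets along the cycle of $f$, then \eqref{cycle}, applied to the weights of the chosen vertices, gives $f(\hat w')>0$. Here the contribution of $U$ cancels. By Lemma~\ref{system}(i), at least $b^h$ selected sets lie in $K\triangle T$. Averaging gives
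$$
|K\triangle T|\ge b^hM^3\binom{|U|}{k-3}
=\Omega_b\!\left(\frac{n^kb^h}{(4b)^{3h}}\right)
=\Omega_b\!\left(\frac{n^k}{(\log n)^{2+6/\log_2b}}\right).
$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Cut $[n]$ into ten nearly equal intervals $I_0,\dots,I_9$. A set has type $abc$ if it has $k-3$ elements in $I_0$ and one in each of $I_a,I_b,I_c$. The order ideal $K$ generated by the sets of types $178,239,456$ contains no set of type $159,267$ or $348$.

Both lists partition $[9]$. So for any choice of $k-3$ elements of $I_0$ and one element of each other interval, a threshold family disagrees with $K$ on one of the six resulting sets. Averaging gives $\delta(K)=\Omega(n^k)$. Now apply (i) and the triangle inequality.
\end{proof}

Theorem~\ref{main} determines the exponent of the logarithm, but not the lower-order factors.

\begin{openproblem}
Does the maximum of $\delta(K)$ over degree-maximal families have order exactly $n^k/(\log n)^2$?
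\end{openproblem}

\section{Counting the classes}\label{count-section}

A \emph{level} of $\binom{[n]}k$ consists of the sets with a given sum of elements. Let $W=\Theta(n^{k-1})$ be the largest size of a level. By a theorem of Stanley \cite{St}, every antichain in the componentwise order has at most $W$ members.

\begin{theorem}\label{count}
Fix $k\ge3$ and let $n>k$. Among the $k$-families on $[n]$,
\begin{enumerate}
\item[(i)] at most $n^{(k-1)n}$ are uniquely realizable;
\item[(ii)] between $2^W$ and $2^Wn^{2(k-1)n}$ are degree-maximal;
\item[(iii)] at least $2^{(1+2^{-k}/k)W}$ are shifted.
\end{enumerate}
\end{theorem}

\begin{remark}
The families giving the lower bound in (ii) are familiar in discrete tomography; see \cite{FI}. The new point is the matching upper bound.
\end{remark}

\begin{proof}
There are at most $n^{(k-1)n}$ degree sequences, which proves (i).

A family consisting of any part of one level and all lower levels minimizes $\sum_ii\,d_i(K)$ among families of its size. Strict majorization would decrease this sum, so the family is degree-maximal. This gives the lower bound in (ii).

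For the upper bound, write $K=K_0\sqcup K_1$ according to the parity of the level. Group the degree-maximal families by the pair $(d(K_0),d(K_1))$, so that there are at most $n^{2(k-1)n}$ groups. If $K,K'$ lie in one group, then so does $K_0\cup K'_1$, because degree-maximality depends only on the degree sequence.

Call a set \emph{undecided} if it belongs to some but not all families in the group. Suppose $S<T$ are undecided. All families in the group are shifted, so every set between $S$ and $T$ is undecided. We may thus assume that $S,T$ lie in consecutive levels. Mixing a family that omits $S$ with one that contains $T$ then gives a member of the group that is not shifted, a contradiction. The undecided sets therefore form an antichain, and the group has at most $2^W$ members.

For (iii), take a level of size $W$ other than the top one. Each set covers at most $k$ sets, so the next level has at least $W/k$ members. For a subset $X$ of the chosen level, let $e(X)$ count the sets in the next level all of whose lower covers lie in $X$. There are at least $\sum_X2^{e(X)}$ shifted families. The mean of $e(X)$ is at least $2^{-k}W/k$, and Jensen's inequality finishes the proof.
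\end{proof}

\section{When do the concepts coincide?}\label{range-section}

Here $k$ may vary, and the four classes are taken up to isomorphism.

\begin{theorem}\label{range}
Let $1\le k<n$ and $\kappa=\frac1k+\frac1{n-k}$.
\begin{enumerate}
\item[(i)] If $\kappa>\frac12$, all four classes coincide.
\item[(ii)] If $\kappa=\frac12$, uniquely realizable families are threshold.
\item[(iii)] If $\kappa\le\frac12$, some degree-maximal family is not uniquely realizable, and some shifted family is not degree-maximal.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) also follows from Panyushev's bijection between ideals and regions for graded finite root systems \cite{Pan}. We give a direct proof because it leads to (ii). The case $(k,n)=(3,9)$ of (iii) is in \cite{KR}, and a shifted non-threshold family for $(4,8)$ appears in \cite{Par}.
\end{remark}

\begin{proof}
Each property, and its failure, is preserved by three operations: appending an isolated last vertex, adding a new first vertex to every set, and complementing every set while reversing the vertex order.

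\medskip\noindent{\bf Proof of (i).}
Let $K$ be shifted but not threshold. Take a violation $v=\sum\chi_{A_a}=\sum\chi_{B_b}$ of $CC_t$ with $t\ge2$ minimal. Suppose $|A_a\cap B_b|=k-1$. Then $\chi_{A_a}-\chi_{B_b}=e_i-e_j$ with $i<j$. After these two sets are deleted, the sums differ by $e_j-e_i$. So either a remaining $A$ contains $j$ but not $i$, or a remaining $B$ contains $i$ but not $j$. Exchanging $i$ and $j$ in that set gives a violation of $CC_{t-1}$, a contradiction.

Hence all $|A_a\cap B_b|\le k-2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
k^2t^2/n\le v\cdot v=\sum_{a,b}|A_a\cap B_b|\le(k-2)t^2.
\end{equation}
The resulting inequality $k^2\le(k-2)n$ is equivalent to $\kappa\le\frac12$.

\medskip\noindent{\bf Proof of (ii).}
By complementation, assume $(k,n)$ is $(3,9)$ or $(4,8)$. For $K$ as above, equality holds in \eqref{CS}, so $v$ is constant. Take a multiset of members of $K$ with sum $c\one$, where $c\ge1$ is minimal. We show that $c=1$.

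The form $q(x,y)=x\cdot y-(x\cdot\one)(y\cdot\one)/n$ is positive semidefinite and has $\one$ in its radical. It satisfies $q(\chi_S,\chi_T)=|S\cap T|-k+2$. We can order our sets so that every partial sum $\beta$ has $q(\beta,\beta)\in\{0,2\}$. Indeed, if the value is $0$, any set may come next. If it is $2$, then $q(\beta,c\one-\beta)=-2$, and we take next a set $S$ with $q(\beta,\chi_S)\le-1$.

After $n/k$ steps, $\beta$ is $\one$ or $\one+e_j-e_i$. If $c\ge2$, the first case contradicts minimality. In the second, either the chosen or the remaining sets sum to $c'\one+e_{j'}-e_{i'}$, with $i'<j'$ and $1\le c'<c$. One swing turns this sum into $c'\one$, again a contradiction.

Thus $K$ contains a partition of $[n]$. Reversing the vertex order shows that $\binom{[n]}k\setminus K$ does too. Exchanging the two partitions preserves $d(K)$, so $K$ is not uniquely realizable.

\medskip\noindent{\bf Proof of (iii).}
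The three operations reduce the claim to $(k,n)=(3,9)$ and $(4,8)$. In each case one level contains two partitions of $[n]$:
$$
\{159,267,348\},\ \{168,249,357\};\qquad\qquad
\{1278,3456\},\ \{1458,2367\}.
$$
Adding all lower levels to either partition gives two families with the same degree sequence. They are degree-maximal by the proof of Theorem~\ref{count}(ii).

Next take the ideal generated by $178,239,456$, or by $1278,3456$. Replace its generators by $159,267,348$, or by $1458,2367$, respectively. The degree sequence is unchanged, but the new family omits $149$, respectively $1457$, and so is not shifted. This weakly decreasing degree sequence is therefore not maximal, and no relabelling of the ideal is degree-maximal.
\end{proof}

By Theorem~\ref{main}(ii) for $k=3$ and the three operations, the first implication is strict for all but finitely many pairs with $\kappa<\frac12$. We have not determined the exceptions.

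\begin{openproblem}
For which pairs with $\kappa<\frac12$, if any, is every uniquely realizable family threshold?
\end{openproblem}

\end{document}
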